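\documentclass[oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{step}{Step}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title[Many class preserving automorphisms]{Finite $p$-groups with many class preserving automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a group of order $p^n$ has at most $p^{\lfloor (n-1)^2/4\rfloor+2}$ class preserving automorphisms, and we characterize the groups with $n\ge 7$ that reach this number. For every prime $p$ it is reached when $n=9$, $12$ or $13$. We also construct groups with $p^{116n^2/507-O(n^{4/3})}$ class preserving automorphisms, whereas Camina special groups have at most $p^{2n^2/9}$.
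\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a group $G$ of order $p^n$. The automorphisms of $G$ that send every element to one of its conjugates are called \emph{class preserving}, and they form a group $\Aut_c(G)$. We study the function
\[
a_p(n)=\max\{\log_p|\Aut_c(G)| : |G|=p^n\}.
\]
Throughout, $d$ is the minimal number of generators of $G$, and $p^m$ is the order of the derived group $\gamma_2(G)$.

The first non-inner class preserving automorphisms were found in 1913 by Burnside \cite{wB13}, in a group of order $p^6$ with $|\Aut_c(G)|=p^8$. Yadav \cite[Theorem A]{mY07} proved for non-abelian $G$ that
\begin{equation}\label{old}
\log_p|\Aut_c(G)|\le
\begin{cases}
(n^2-4)/4, &\text{if $n$ is even;}\\
(n^2-1)/4, &\text{if $n$ is odd.}
\end{cases}
\end{equation}
His main theorem \cite[Theorem B]{mY07} lists the groups for which \eqref{old} is an equality, and all of them have $n\le 6$. So the right side of \eqref{old} can be lowered by $1$ when $n\ge7$. We know of no better general bound. The survey \cite{mY11} records \eqref{old}, and the sequel \cite{mY15} treats the groups with $|\Aut_c(G)|=p^{dm}$.

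The largest examples that we have found in the literature are Camina special groups (see Section 2 for the definition). These satisfy $|\Aut_c(G)|=p^{dm}$ by \cite[Section 5]{mY07}, and $2m\le d$ by \cite[Theorem 3.2]{iM81}. Hence they have at most $p^{2n^2/9}$ class preserving automorphisms, and the $3\times3$ unitriangular groups over finite fields have exactly that many.

In this paper we improve both the upper and the lower estimate.

\begin{thma}
Every group $G$ of order $p^n$ satisfies
\begin{equation}\label{new}
\log_p|\Aut_c(G)|\le \left\lfloor\frac{(n-1)^2}{4}\right\rfloor+2 .
\end{equation}
\end{thma}

For $n\ge5$, the right side of \eqref{new} is that of \eqref{old} minus $\lfloor (n-5)/2\rfloor$. The two bounds agree at $n=6$. Beyond that point the extremal groups are as follows.

\begin{thmb}
Let $G$ have order $p^n$, where $n\ge7$. Then \eqref{new} is an equality exactly when $G$ is of one of these two types:
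\begin{enumerate}
\item[(a)] $G$ is a Camina special group with $(d,m)=(6,3)$ or $(8,4)$.
\item[(b)] $G$ is special, $d$ is even, $2\le d-m\le4$, and there are subgroups $N<\gamma_2(G)<M$ with $|N|=p^{d/2}$ and $|M:\gamma_2(G)|=p^2$ such that
\[
x^G=\begin{cases} xN, &\text{if $x\in M-\gamma_2(G)$;}\\ x\gamma_2(G), &\text{if $x\in G-M$.}\end{cases}
\]
\end{enumerate}
Both types occur for every $p$. In particular, there are groups of type {\rm(b)} and order $p^{13}$.
\end{thmb}

Together with our examples this gives the following values, for every prime $p$:
\[
a_p(7)=10,\qquad a_p(9)=18,\qquad a_p(12)=32,\qquad a_p(13)=38 .
\]
The last value is larger than $2\cdot 13^2/9$. Our third theorem shows that Camina special groups are not extremal even in the leading term, since $116/507=0.2287\ldots$ and $2/9=0.2222\ldots$.

\begin{thmc}
For every prime $p$ and every $n\ge1$,
\[
a_p(n)\ge \frac{116}{507}\,n^2-6n^{4/3}.
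\]
If $n=13\cdot2^j$ with $j\ge0$, then some special group $G$ of order $p^n$ has $\log_p|\Aut_c(G)|=\frac{116}{507}n^2-\frac23$.
\end{thmc}

These results do not determine the growth of $a_p(n)$. They place the lower and upper limits of $a_p(n)/n^2$ between $116/507$ and $1/4$, and we have not been able to close this gap. Nor do we know whether type (b) occurs for any $n\ne13$.

We start from Yadav's description of $\Aut_c(G)$ for groups of class $2$ \cite[Section 5]{mY07}. Section 3 combines it with the Pfaffian argument behind the bound $2m\le d$. That argument is classical; see \cite{bB77,iM81,rG17}. Section 4 treats larger class. Its first estimate is a quantitative form, for groups with $\gamma_2(G)=\Phi(G)$, of \cite[Theorem D(i)]{mY15}. Section 5 builds the examples from a tower of quadratic field extensions. They come from spaces of alternating forms whose degenerate members make up a subspace. For $p=2$ such spaces also appear in work on functions with the largest possible number of bent components \cite{PPMB18,AKMM20}, but we have not seen the tower construction elsewhere. The three theorems are proved in Section 6.

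\section{Notation}

We write $[x,y]=x^{-1}y^{-1}xy$, and $x^G$ for the conjugacy class of $x$ in $G$. The center, the Frattini subgroup and the centralizer of $x$ are $\Z(G)$, $\Phi(G)$ and $\C_G(x)$. The terms $\gamma_i(G)$ of the lower central series are often shortened to $\gamma_i$. The inclusion $[\gamma_i,\gamma_j]\le\gamma_{i+j}$ and the usual expansions of $[xy,z]$ and $[x,yz]$ are used freely. The symbol $<$ denotes proper inclusion of subgroups.

A non-abelian $p$-group $G$ is \emph{special} if $\Z(G)=\gamma_2(G)=\Phi(G)$. It is a \emph{Camina group} if $x^G=x\gamma_2(G)$ for every $x\in G-\gamma_2(G)$.

Elementary abelian $p$-groups are treated as vector spaces over $\F_p$, and dimensions are taken over $\F_p$ unless another field is named. We denote the dual of $V$ by $V^*$, and the annihilator of a subspace $U$ by $U^\perp$. The \emph{radical} of an alternating form $B$ on $V$ is $\{v: B(v,V)=0\}$. It has even codimension, called the \emph{rank} of $B$. For $\phi,\beta\in V^*$ we put
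\[
(\phi\wedge\beta)(v,v')=\phi(v)\beta(v')-\phi(v')\beta(v).
\]
This form is zero if $\phi$ and $\beta$ are linearly dependent. Otherwise it has rank $2$ and radical $\ker\phi\cap\ker\beta$.

Finally, put $q(n)=\lfloor (n-1)^2/4\rfloor$. For integers $a$ and $b$ with $a+b=n-1$ we have
\begin{equation}\label{amgm}
ab\le q(n),\quad\text{with equality if and only if } |a-b|\le1 .
\end{equation}

\section{Degenerate commutator forms}

In Sections 3 and 4, $G$ is a non-abelian $p$-group with $\gamma_2(G)=\Phi(G)$, so that $n=d+m$. The groups
\[
V=G/\gamma_2 \qquad\text{and}\qquad W_i=\gamma_i/\gamma_{i+1}\quad(i\ge2)
\]
are then elementary abelian, and $\dim V=d$. Let $\bar x$ be the image of $x\in G$ in $V$. Commutation induces bilinear maps $V\times V\to W_2$ and $W_i\times V\to W_{i+1}$, whose values span their targets. We denote them by brackets as well.

Let $A_i$ be the group of those $\alpha\in\Aut_c(G)$ that act trivially on $G/\gamma_i$. Thus $A_2=\Aut_c(G)$. For $\alpha\in A_i$, the map $x\mapsto x^{-1}\alpha(x)\gamma_{i+1}$ is a homomorphism $G\to W_i$, because $W_i$ is central in $G/\gamma_{i+1}$. It induces a linear map $f_\alpha\colon V\to W_i$. Class preserving automorphisms act trivially on $W_i$, so $\alpha\mapsto f_\alpha$ is a homomorphism with kernel $A_{i+1}$. Let $H_i$ be its image, let $\delta_i$ be the codimension of $H_i$ in $\Hom(V,W_i)$, and put $\delta=\sum_{i\ge2}\delta_i$. Then
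\begin{equation}\label{defect}
\log_p|\Aut_c(G)|=dm-\delta .
\end{equation}

Each $\lambda\in W_2^*$ gives an alternating form $B_\lambda(v,v')=\lambda([v,v'])$ on $V$, and $\lambda\mapsto B_\lambda$ is injective. Let $R_\lambda$ be the radical of $B_\lambda$, and call $\lambda$ \emph{degenerate} if $R_\lambda\ne0$. For $v\in V$, the subspace $[v,V]$ of $W_2$ satisfies
\begin{equation}\label{ann}
[v,V]^\perp=\{\lambda\in W_2^* : v\in R_\lambda\}.
\end{equation}
Define
\[
S=\sum_{\lambda\in W_2^*}R_\lambda\otimes\lambda\ \subseteq\ V\otimes W_2^* .
\]
We identify $\Hom(V,W_2)$ with the dual of $V\otimes W_2^*$, by letting $f$ take the value $\lambda(f(v))$ on $v\otimes\lambda$. The first lemma is the description in \cite[Section 5]{mY07}, written in dual form.

\begin{lemma}\label{dual}
We have $H_2\subseteq S^\perp$, and hence $\delta_2\ge\dim S$. If $G$ has class $2$, then $H_2=S^\perp$ and $\delta=\dim S$.
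\end{lemma}

\begin{proof}
By \eqref{ann}, a map $f$ lies in $S^\perp$ if and only if $f(v)\in[v,V]$ for all $v\in V$. Each $f_\alpha$ with $\alpha\in A_2$ has this property, since $x^{-1}\alpha(x)=[x,g]$ for some $g$ depending on $x$.

Now let $G$ have class $2$ and let $f\in S^\perp$. Then $x\mapsto xf(\bar x)$ is an endomorphism sending every element to a conjugate. Its kernel is therefore trivial, so it belongs to $\Aut_c(G)$.
\end{proof}

\begin{lemma}\label{cw}
If $d$ is even, then every subspace of $W_2^*$ of dimension greater than $d/2$ contains a non-zero degenerate element.
\end{lemma}

\begin{proof}
Fix a basis of $V$. The Pfaffian of $B_\lambda$ is a homogeneous polynomial of degree $d/2$ in $\lambda$, and it vanishes precisely when $\lambda$ is degenerate. By the Chevalley--Warning theorem, a homogeneous polynomial over $\F_p$ whose degree is positive and smaller than the number of variables has a non-trivial zero.
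\end{proof}

\begin{lemma}\label{span}
Let $w=\dim W_2$, and let $K$ be the span of the degenerate elements of $W_2^*$.
\begin{enumerate}
\item[(i)] If $d$ is odd, then $\dim S\ge w$.
\item[(ii)] If $d$ is even, then $\dim S\ge2\dim K\ge 2w-d$.
\item[(iii)] If $d$ is even and $\dim S=2w-d>0$, then $\dim K=w-d/2$, and all non-zero elements of $K$ have the same radical, which is $2$-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_k$ of $K$ consisting of degenerate elements. Then
\begin{equation}\label{sum}
S\supseteq (R_{\lambda_1}\otimes\lambda_1)\oplus\dots\oplus (R_{\lambda_k}\otimes\lambda_k).
\end{equation}
If $d$ is odd, then every $\lambda$ is degenerate. Thus $k=w$, and (i) follows.

Let $d$ be even. Then each $R_{\lambda_i}$ has dimension at least $2$. A complement $L$ to $K$ in $W_2^*$ contains no non-zero degenerate element, so $w-k\le d/2$ by Lemma \ref{cw}. This proves (ii).

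Under the hypothesis of (iii), we must have $\dim L=d/2$ and $\dim R_{\lambda_i}=2$ for all $i$, and \eqref{sum} is an equality. Let $0\ne\lambda\in K$. By Lemma \ref{cw}, the space $L\oplus\gen{\lambda}$ contains a non-zero degenerate element. That element lies in $K$, so it is a multiple of $\lambda$. Hence $\dim R_\lambda\ge2$.

For $\lambda=\lambda_1+\dots+\lambda_k$, the inclusion $R_\lambda\otimes\lambda\subseteq S$ gives $R_\lambda\subseteq R_{\lambda_i}$ for every $i$. So the $R_{\lambda_i}$ are all equal to one $2$-dimensional space $R$, and $S=R\otimes K$. It follows that $R_\lambda\subseteq R$, and thus $R_\lambda=R$, for every non-zero $\lambda\in K$.
\end{proof}

\begin{prop}\label{class2}
Let $G$ have class $2$. Then $\log_p|\Aut_c(G)|\le q(n)+2$. Equality holds if and only if $d$ is even, $2\le d-m\le4$ and $\dim S=2m-d$.
\end{prop}

\begin{proof}
Here $w=m$, and $\log_p|\Aut_c(G)|=dm-\dim S$ by \eqref{defect} and Lemma \ref{dual}. If $d$ is odd, this is at most $(d-1)m\le q(n)$ by Lemma \ref{span}(i). If $d$ is even, Lemma \ref{span}(ii) gives
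\[
dm-\dim S\le dm-2m+d=(d-2)(m+1)+2 .
\]
Since $(d-2)+(m+1)=n-1$, the result follows from \eqref{amgm}.
\end{proof}

\section{Groups of class at least $3$}

We keep the notation of Section 3 and put $\mathcal B=\{B_\lambda:\lambda\in W_2^*\}$. For $\phi\in V^*$ and $u\in W_i$, let $\phi u\in\Hom(V,W_i)$ be the map $v\mapsto\phi(v)u$.

\begin{lemma}\label{lift}
Let $u\in W_i$ and $\nu\in W_{i+1}^*$, where $i\ge2$. Define $\beta\in V^*$ by $\beta(v)=\nu([u,v])$. If $\phi\in V^*$ and $\phi u\in H_i$, then $\phi\wedge\beta\in\mathcal B$.
\end{lemma}

\begin{proof}
Choose $\alpha\in A_i$ with $f_\alpha=\phi u$. Let $x,y\in G$, and write $\alpha(x)=xa$ and $\alpha(y)=yb$ with $a,b\in\gamma_i$. Since $[\gamma_2,\gamma_i]\le\gamma_{i+2}$, we have
\begin{equation}\label{comm}
\alpha([x,y])=[xa,yb]\equiv[x,y]\,[a,y]\,[b,x]^{-1}\pmod{\gamma_{i+2}} .
\end{equation}

For $g\in\gamma_2$ we have $\bar g=0$, so $g^{-1}\alpha(g)\in\gamma_{i+1}$. Therefore $g\mapsto g^{-1}\alpha(g)\gamma_{i+2}$ is a homomorphism $\gamma_2\to W_{i+1}$. If $x\in\gamma_2$, then $a\in\gamma_{i+1}$, and both $[a,y]$ and $[b,x]$ lie in $\gamma_{i+2}$. By \eqref{comm}, the homomorphism is thus trivial on $\gamma_3$. It induces a linear map $\mu\colon W_2\to W_{i+1}$, and \eqref{comm} becomes
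\[
\mu([v,v'])=\phi(v)[u,v']-\phi(v')[u,v]\qquad(v,v'\in V).
\]
Applying $\nu$ gives $\phi\wedge\beta=B_{\nu\circ\mu}$.
\end{proof}

\begin{prop}\label{class3}
If $G$ has class at least $3$, then $\delta\ge d-2$. If $\delta=d-2$, then $\mathcal B$ contains a form of rank $2$.
\end{prop}

\begin{proof}
If some $B_\lambda$ has rank $2$, then Lemma \ref{dual} gives
\[
\delta_2\ge\dim S\ge\dim R_\lambda=d-2 .
\]
Suppose that $\mathcal B$ has no form of rank $2$. As $W_3\ne0$, we can choose $u\in W_2$ and $\nu\in W_3^*$ for which the functional $\beta$ of Lemma \ref{lift} is non-zero. By that lemma, $\phi u\in H_2$ forces $\phi\in\gen{\beta}$. So $H_2$ meets the $d$-dimensional space $V^*u$ in dimension at most $1$, and $\delta_2\ge d-1$.
\end{proof}

This estimate is enough for Theorem A. For Theorem B we must know when it is exact.

\begin{prop}\label{exact}
Let $G$ have class at least $3$. If $3\le d\le m$ and $\delta=d-2$, then $d=m=3$.
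\end{prop}

\begin{proof}
By Proposition \ref{class3}, some $B_\lambda$ has rank $2$. Put $U=R_\lambda$. From
\[
d-2=\dim (U\otimes\lambda)\le\dim S\le\delta_2\le\delta=d-2
\]
we obtain
\[
S=U\otimes\lambda,\qquad H_2=\{f:\lambda(f(U))=0\},\qquad \delta_i=0\ \text{ for } i\ge3 .
\]
In particular, every $\mu\in W_2^*-\gen{\lambda}$ is non-degenerate. Since $d\ge3$, the only forms of rank at most $2$ in $\mathcal B$ are the multiples of $B_\lambda$.

Let $M$ be the preimage of $U$ in $G$, and let $Z$ be the preimage of $\ker\lambda$ in $\gamma_2$. Thus $|G:M|=p^2$, $|Z|=p^{m-1}$ and $[M,G]\le Z$. The rest of the argument has three steps.

\setcounter{step}{0}
\begin{step}
The class of $G$ is $3$, the subgroup $Z$ is central, and $M$ centralizes $\gamma_2$.
\end{step}

For $\beta\ne0$, the space $V^*\wedge\beta$ has dimension $d-1\ge2$ and consists of forms of rank at most $2$. It therefore does not lie in $\mathcal B$. By Lemma \ref{lift}, if $u\in W_i$ and $V^*u\subseteq H_i$, then $[u,V]=0$. This applies to every $u\in W_3$, so $\gamma_4=1$. It also applies to every $u\in\ker\lambda$, so $Z$ is central.

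Now take any $u\in W_2$ and $\nu\in W_3^*$ with $\beta=\nu([u,\,\cdot\,])\ne0$. As $\dim U^\perp=2$, there is some $\phi\in U^\perp-\gen{\beta}$. Then $\phi u\in H_2$, so $\phi\wedge\beta$ is a non-zero multiple of $B_\lambda$. Comparing radicals gives $\beta(U)=0$. Hence $[W_2,U]=0$, that is, $[\gamma_2,M]=1$.

\begin{step}
We have $m=d$ and $|\gamma_3|=p^2$. Moreover,
\begin{subequations}
\begin{align}
&\C_M(x)=Z &&\text{for all $x\in G-M$;}\label{cx}\\
&\C_G(y)=\gen{y}\gamma_2 &&\text{for all $y\in M-\gamma_2$.}\label{cy}
\end{align}
\end{subequations}
\end{step}

Let $x\in G-\gamma_2$. Since $H_3=\Hom(V,\gamma_3)$, we have $x\gamma_3\subseteq x^G$. So $x^G$ is a union of cosets of $\gamma_3$, and $|x^G|=|\gamma_3|\,|[\bar x,V]|$. By \eqref{ann}, the space $[\bar x,V]$ is $W_2$ if $x\notin M$, and it is $\ker\lambda$ if $x\in M$. Accordingly $|\C_G(x)|$ is $p^d$ or $p^{d+1}$.

If $x\notin M$, then $\C_G(x)$ contains $\gen{x}Z$, which has order at least $p^m$. As $m\ge d$, we get $m=d$ and $|\C_G(x):Z|=p$. This gives \eqref{cx}. If $y\in M-\gamma_2$, then $\C_G(y)$ contains the group $\gen{y}\gamma_2$ of order $p^{m+1}=p^{d+1}$. This gives \eqref{cy}.

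Fix $g\in\gamma_2-Z$. The map $x\mapsto[g,x]$ is a homomorphism from $G$ onto $\gamma_3$, because $\gamma_2=\gen{g}Z$. Its kernel is $M$, by Step 1 and \eqref{cx}. Hence $|\gamma_3|=p^2$.

\begin{step}
We have $d=3$.
\end{step}

By Step 2, $\dim W_2=d-2$. If $d$ is odd, then every element of $W_2^*$ is degenerate, so $W_2^*=\gen{\lambda}$ and $d=3$. Suppose that $d$ is even. Lemma \ref{cw}, applied to a complement to $\gen\lambda$, gives $d-3\le d/2$. Thus $d$ is $4$ or $6$.

We claim that every $B_\mu$ has degenerate restriction to $U$. If not, then $\mu\notin\gen\lambda$, and $V=U\oplus U'$, where $U'$ is $2$-dimensional and orthogonal to $U$ under $B_\mu$. The form $B_\lambda$ has radical $U$, so it is non-zero on $U'$. Hence some $B_\mu+tB_\lambda$ vanishes on $U'$. That form is degenerate, although $\mu+t\lambda\notin\gen{\lambda}$. This contradiction proves the claim.

By Step 1, commutation in $M$ induces an alternating bilinear map $c\colon U\times U\to Z$. By \eqref{cy}, it is non-trivial on every linearly independent pair.

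Let $d=4$. Then $\dim U=2$, and all the forms $B_\mu$ vanish on $U$ by the claim. So the values of $c$ generate a subgroup $\gen{\zeta}$ of order $p$ in $\gamma_3$. Choose $x\in G$ with $[g,x]\notin\gen{\zeta}$. Then $x\notin M$, and $[\gamma_2,x]=\gen{[g,x]}$ does not contain $\zeta$. The homomorphism $M\to Z$ given by $y\mapsto[y,x]$ has kernel $Z$, by \eqref{cx}. It is onto because $|M:Z|=p^{3}=|Z|$. So $[y,x]=\zeta$ for some $y\in M$, and necessarily $y\notin\gamma_2$. Pick $y'\in M$ with $[y,y']=\zeta^{-1}$. Then $[y,xy']=1$ and $xy'\notin M$, contrary to \eqref{cy}.

Let $d=6$. Then $\dim U=\dim W_2=4$. A non-degenerate form on $V$ cannot vanish on $U$. So the restrictions of the $B_\mu$ to $U$ make up a $3$-dimensional space, whose non-zero members have rank $2$ by the claim. Take a basis $\phi_i\wedge\beta_i$, $1\le i\le3$, of this space, with $\phi_i,\beta_i\in U^*$. The three subspaces $\gen{\phi_i,\beta_i}$ meet pairwise non-trivially, since otherwise a sum of two basis elements would have rank $4$. Hence they lie in a $3$-dimensional subspace of $U^*$, or else they share a non-zero functional $\phi$.

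In the first case, some non-zero $v\in U$ has $[v,U]=0$. Then $\dim[v,V]\le2$, whereas $[v,V]=\ker\lambda$ has dimension $3$.

In the second case, $U_0=\ker\phi$ has dimension $3$, and $c$ maps $U_0\times U_0$ into $\gamma_3$. The induced linear map $\bigwedge^2U_0\to\gamma_3$ has a non-zero kernel, because $|\gamma_3|=p^2$. Every element of $\bigwedge^2U_0$ is decomposable, so $c$ is trivial on some linearly independent pair.

Both cases are impossible. Hence $d=3$, and $m=3$ by Step 2.
\end{proof}

\section{Groups from a tower of fields}

Fix integers $r\ge1$ and $s\ge0$. For $0\le i\le s$, let $E_i$ be the field of degree $e_i=2^{s-i}r$ over $\F_p$, so that
\[
E_0\supset E_1\supset\dots\supset E_s ,
\]
and let $T_i\colon E_i\to\F_p$ be the trace. On $V_i=E_i\oplus E_i$ we have the non-degenerate alternating $E_i$-bilinear form
\[
\omega_i\bigl((a,b),(a',b')\bigr)=ab'-ba' .
\]
For $i\ge1$, choose a basis of $E_{i-1}$ over $E_i$ and use it to identify $E_{i-1}$ with $V_i$. Then $V_{i-1}=V_i\oplus V_i$.

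Given $v\in V_0$, put $b_0=v$, and define $a_i,b_i\in V_i$ successively by $b_{i-1}=(a_i,b_i)$. The map $v\mapsto(a_1,\dots,a_s,b_s)$ identifies $V_0$ with
\begin{equation}\label{decomp}
V_1\oplus V_2\oplus\dots\oplus V_s\oplus V_s',
\end{equation}
where $V_s'$ is a further copy of $V_s$. For $x\in E_0$ and $y_i\in E_i$, define an alternating form on $V_0$ by
\[
B_{x;\,y_1,\dots,y_s}(v,v')=T_0\bigl(x\,\omega_0(v,v')\bigr)+\sum_{i=1}^sT_i\bigl(y_i\,\omega_i(a_i,a_i')\bigr),
\]
where the $a_i'$ are the coordinates of $v'$. The construction rests on the fact that the terms in the sum never make the first term degenerate.

\begin{lemma}\label{tower}
If $x\ne0$, then $B_{x;\,y_1,\dots,y_s}$ is non-degenerate, for all $y_1,\dots,y_s$.
\end{lemma}

\begin{proof}
We argue by induction on $s$, the case $s=0$ being clear. Let $s\ge1$. For $z\in E_1$, let $B'_z$ be the form $B_{z;\,y_2,\dots,y_s}$ on $V_1$ that belongs to the shorter tower $E_1\supset\dots\supset E_s$. For $v=(a,b)$ and $v'=(a',b')$, with entries in $E_0=V_1$, we have
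\[
B_{x;\,y_1,\dots,y_s}(v,v')=T_0\bigl(x(ab'-ba')\bigr)+T_1\bigl(y_1\omega_1(a,a')\bigr)+B_0'(b,b').
\]
Suppose that $v$ lies in the radical. Taking first $b'=0$ and then $a'=0$ gives
\begin{subequations}
\begin{align}
T_0(xba')&=T_1\bigl(y_1\omega_1(a,a')\bigr) &&\text{for all $a'\in E_0$;}\label{r1}\\
T_0(xab')+B_0'(b,b')&=0 &&\text{for all $b'\in E_0$.}\label{r2}
\end{align}
\end{subequations}
If $y_1=0$, then \eqref{r1} gives $b=0$, and then \eqref{r2} gives $a=0$.

Let $y_1\ne0$. Write $t\colon E_0\to E_1$ for the trace, so that $T_0=T_1\circ t$. Both $(c,c')\mapsto t(xcc')$ and $y_1\omega_1$ are non-degenerate $E_1$-bilinear forms on $E_0$. Hence there is an $E_1$-linear bijection $J$ of $E_0$ such that
\[
t(xcc')=y_1\omega_1(Jc,c')\qquad\text{for all } c,c'\in E_0 .
\]
The form $T_1\circ(y_1\omega_1)$ is non-degenerate, so \eqref{r1} says that $a=Jb$. As $E_0$ has dimension $2$ over $E_1$, it follows that
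\[
t(xab')=t(xb'a)=y_1\omega_1(Jb',Jb)=z\,\omega_1(b,b'),\qquad\text{where } z=-y_1\det\nolimits_{E_1}J .
\]
So \eqref{r2} says that $b$ lies in the radical of $B'_z$. Since $z\ne0$, induction gives $b=0$, and then $a=Jb=0$.
\end{proof}

\begin{prop}\label{groups}
Let $s\ge1$ and $0\le k\le e_1$. There is a special $p$-group $G$ with $d=2e_0$ and $m=e_0+k$, and so of order $p^{3e_0+k}$, such that
\begin{equation}\label{count}
\log_p|\Aut_c(G)|=2e_0^2+2\sum_{i=1}^s e_i\min(k,e_i).
\end{equation}
\end{prop}

\begin{proof}
Let $K$ be a vector space of dimension $k$. For $1\le i\le s$, choose a linear map $\theta_i\colon K\to E_i$ of rank $\min(k,e_i)$. In particular, $\theta_1$ is injective. For $\lambda=(x,\kappa)$ in $\Lambda=E_0\oplus K$, put
\[
B_\lambda=B_{x;\,\theta_1(\kappa),\dots,\theta_s(\kappa)} .
\]
This depends linearly on $\lambda$, and it is non-zero when $\lambda\ne0$.

Put $W=\Lambda^*$, and define $c\colon V_0\times V_0\to W$ by $c(v,v')(\lambda)=B_\lambda(v,v')$. The map $c$ is alternating and bilinear, and its values span $W$. Choose a bilinear map $h\colon V_0\times V_0\to W$ with $h(v,v')-h(v',v)=c(v,v')$. For instance, take an ordered basis $(v_i)$ of $V_0$, and let $h(v_i,v_j)$ be $c(v_i,v_j)$ for $i<j$ and $0$ otherwise. Let $G$ be the set $V_0\times W$ with the product
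\[
(v,z)(v',z')=\bigl(v+v',\,z+z'+h(v,v')\bigr).
\]
This is a group, and the commutator of $(v,z)$ and $(v',z')$ is $(0,c(v,v'))$. Therefore $\gamma_2(G)=\Phi(G)=W$. Some $B_\lambda$ is non-degenerate, so $\Z(G)=W$ as well. Thus $G$ is special, and the $B_\lambda$ are its commutator forms in the sense of Section 3.

By Lemma \ref{tower}, only elements $(0,\kappa)$ of $\Lambda$ can be degenerate. The decomposition \eqref{decomp} is orthogonal for $B_{(0,\kappa)}$. The radical of this form is the sum of $V_s'$ and those $V_i$ for which $\theta_i(\kappa)=0$. Hence
\[
S=(V_s'\otimes K)\oplus\bigoplus_{i=1}^s\,(V_i\otimes\ker\theta_i).
\]
Since $2e_s+\sum_{i=1}^s2e_i=2e_0$, we get
\[
\dim S=2e_0k-2\sum_{i=1}^se_i\min(k,e_i).
\]
By Lemma \ref{dual} and \eqref{defect}, $\log_p|\Aut_c(G)|=2e_0(e_0+k)-\dim S$. This is \eqref{count}.
\end{proof}

\begin{remark}
For $r=k=1$ we get $d=2^{s+1}$, $m=d/2+1$ and $\dim S=2$. So the inequality $\dim S\ge 2m-d$ of Lemma \ref{span} is an equality, with $2m>d$, for infinitely many $d$.
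\end{remark}

\section{Proof of the main theorems}

We first prove Theorem A.

\begin{thm}\label{thmA}
If $|G|=p^n$, then $\log_p|\Aut_c(G)|\le q(n)+2$. If equality holds and $n\ge7$, then $G$ has class $2$ and $\gamma_2(G)=\Phi(G)$.
\end{thm}

\begin{proof}
An abelian group has $\Aut_c(G)=1$, so let $G$ be non-abelian. A class preserving automorphism moves each of $d$ generators inside its coset of $\gamma_2(G)$. Hence $\log_p|\Aut_c(G)|\le dm$. If $\gamma_2(G)<\Phi(G)$, then $d+m\le n-1$ and $dm\le q(n)$. So we may assume that $\gamma_2(G)=\Phi(G)$.

Proposition \ref{class2} gives the bound for class $2$. If the class is at least $3$, then \eqref{defect}, Proposition \ref{class3} and \eqref{amgm} give
\[
\log_p|\Aut_c(G)|=dm-\delta\le d(m-1)+2\le q(n)+2 .
\]
Equality here requires $\delta=d-2$ and $d\le m\le d+2$. If $d=2$, this gives $n\le6$. If $d\ge3$, then $n=6$ by Proposition \ref{exact}.
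\end{proof}

The next theorem is the equivalence stated in Theorem B.

\begin{thm}\label{thmB}
Let $|G|=p^n$ with $n\ge7$. Then $\log_p|\Aut_c(G)|=q(n)+2$ if and only if $G$ is of type {\rm(a)} or {\rm(b)} in Theorem B.
\end{thm}

\begin{proof}
Suppose that equality holds. By Theorem \ref{thmA} and Proposition \ref{class2}, $G$ has class $2$ and $\gamma_2=\Phi(G)$. Moreover $d$ is even, $2\le d-m\le4$ and $\dim S=2m-d$. Note that $x^G=x[\bar x,V]$ for all $x\in G$.

If $2m=d$, then $S=0$. By \eqref{ann}, we have $[v,V]=\gamma_2$ for all $v\ne0$, so $G$ is a Camina special group. Here $m=d-m\le4$ and $3m=n\ge7$. Thus $m$ is $3$ or $4$, and $G$ is of type (a).

If $2m>d$, let $K$ be as in Lemma \ref{span}, and let $R$ be the common radical given by part (iii) of that lemma. Let $N=K^\perp\le\gamma_2$, and let $M$ be the preimage of $R$ in $G$. Then $|N|=p^{d/2}$ and $|M:\gamma_2|=p^2$. By \eqref{ann}, we have $[v,V]=N$ for $0\ne v\in R$, and $[v,V]=\gamma_2$ for $v\notin R$. In particular $\Z(G)=\gamma_2$. So $G$ is of type (b).

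Conversely, in type (a) we have $S=0$ and $2m=d$. In type (b), equation \eqref{ann} gives $S=(M/\gamma_2)\otimes N^\perp$, which has dimension $2(m-d/2)$. In both cases Proposition \ref{class2} yields equality.
\end{proof}

The following corollary completes the proof of Theorem B.

\begin{cor}
For every prime $p$ we have $a_p(7)=10$, $a_p(9)=18$, $a_p(12)=32$ and $a_p(13)=38$. The values at $n=9$ and $n=12$ are attained by groups of type {\rm(a)}, and the value at $n=13$ by groups of type {\rm(b)}.
\end{cor}

\begin{proof}
The $3\times3$ unitriangular groups over $\F_{p^3}$ and $\F_{p^4}$ are of type (a). They attain $q(9)+2=18$ and $q(12)+2=32$.

Proposition \ref{groups} with $(r,s,k)=(1,2,1)$ gives a group of order $p^{13}$ for which \eqref{count} equals $32+2(2+1)=38=q(13)+2$. By Theorem \ref{thmB} it is of type (b).

With $(r,s,k)=(1,1,1)$ we get a group of order $p^7$ for which \eqref{count} equals $10$. The value $q(7)+2=11$ is not attained. Indeed, type (a) does not occur for $n=7$, and $d+m=7$ together with $2\le d-m\le4$ forces $d=5$, which is odd.
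\end{proof}

It remains to prove Theorem C.

\begin{thm}\label{thmC}
Let $n=13\cdot2^jr$, where $j\ge0$ and $r\ge1$. There is a special group $G$ of order $p^n$ with
\begin{equation}\label{value}
\log_p|\Aut_c(G)|=\frac{116}{507}\,n^2-\frac23\,r^2 .
\end{equation}
For every $n\ge1$ we have $a_p(n)\ge\frac{116}{507}n^2-6n^{4/3}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{groups} with $s=j+2$ and $k=e_2=2^jr$. Then $e_0=4k$ and $e_1=2k$, so the group has order $p^{13k}=p^n$. Also $\sum_{i=2}^se_i^2=(4k^2-r^2)/3$. The right side of \eqref{count} is therefore
\[
32k^2+4k^2+\frac23\,(4k^2-r^2)=\frac{116k^2-2r^2}{3}.
\]
Since $k=n/13$, this is \eqref{value}.

Now let $n$ be arbitrary. The asserted lower bound is negative for $n\le46$, so let $n\ge47$. Then $n^{2/3}\ge13$. Choose $j$ with $2^j\le n^{1/3}<2^{j+1}$, and put
\[
r=\left\lfloor \frac{n}{13\cdot2^j}\right\rfloor,\qquad n'=13\cdot2^jr .
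\]
Then $1\le r<\frac{2}{13}n^{2/3}$ and $0\le n-13n^{1/3}<n'\le n$. For any group $G$ and any cyclic group $C$, the group $\Aut_c(G)$ embeds in $\Aut_c(G\times C)$. Hence
\[
a_p(n)\ge a_p(n')\ge\frac{116}{507}\bigl(n^2-26n^{4/3}\bigr)-\frac{8}{507}\,n^{4/3}
=\frac{116}{507}\,n^2-\frac{3024}{507}\,n^{4/3},
\]
and $3024/507<6$.
\end{proof}

\end{document}
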